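# Sharp exponents and Lipschitz stable subsets of the medial axis

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lieutier and Wintraecken proved that the $(\lambda,\alpha)$-medial axis of a closed set $K\subset\mathbb R^n$, with its intrinsic metric, is $\frac14$-Hölder stable in the Gromov-Hausdorff sense under Hausdorff perturbations of $K$. We raise the exponent to $\frac12$ under weaker assumptions, and show that $\frac12$ is optimal for both the Hausdorff and the Gromov-Hausdorff distance. We then show that slightly larger subsets of the medial axis, with the same homotopy type, are much more stable. An explicit one has modulus of continuity $\epsilon\log^{1+\beta}(1/\epsilon)$ for both distances, in every dimension. Another is Lipschitz stable, for the Hausdorff distance in every dimension and for the Gromov-Hausdorff distance when $n\le4$.

## Part I: Introduction and overview of the results

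### 1 Introduction

The *medial axis* $\operatorname{ax}(K)$ of a closed set $K\subset\mathbb R^n$ consists of the points with more than one closest point in $K$. If the complement $K^c$ is bounded, then $\operatorname{ax}(K)$ has the homotopy type of $K^c$ [10]. However, an arbitrarily small bump on $K$ can create a long branch of the medial axis, see the survey [1]. To compute with approximate data, one therefore prunes the medial axis and asks how far the pruned set moves when $K$ is perturbed.

The unpruned medial axis is Lipschitz stable under ambient $C^{1,1}$ diffeomorphisms [7]. Sampling and rounding are not perturbations of that kind, as they are small only in the Hausdorff distance $d_H$. For such perturbations, Chazal and Lieutier [6] proved a one-sided estimate for their $\lambda$-medial axis. Lieutier and Wintraecken [11] obtained two-sided and intrinsic estimates for the $(\lambda,\alpha)$-medial axis. To our knowledge these are the best known.

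They ask in [11, Section 7] whether their exponents are optimal, and whether another pruning has better ones. We answer both questions.

### 2 The critical function and the $(\lambda,\alpha)$-medial axis

Let $R_K(x)$ be the distance from $x$ to $K$, and let $\Theta_K(x)$ be the set of points of $K$ closest to $x$. Let $\mathcal F_K(x)$ be the radius of the smallest ball containing $\Theta_K(x)$. The *critical function* [5] is
$$\chi_K(t)=\inf_{R_K(x)=t}\sqrt{1-\mathcal F_K(x)^2/t^2},$$
and its zeros are the *critical values* of $R_K$. For $\lambda,\alpha>0$, the *$(\lambda,\alpha)$-medial axis* [11] is
$$\operatorname{ax}_\lambda^\alpha(K)=\Big\{x : R_K(x)>\alpha,\ \ \frac{R_K(x)-\alpha}{R_K(x)}\,\mathcal F_K(x)\ge\lambda\Big\}.$$

Suppose that $\chi_K$ and $\chi_{K'}$ are bounded below by a positive constant on a neighbourhood of $[\alpha,\alpha+\lambda]$. Suppose also that $\{R_K>\alpha\}$ and $\{R_{K'}>\alpha\}$ are connected, and that $d_H(K,K')\le\epsilon$. By [11, Sections 10 and 11], the two $(\lambda,\alpha)$-medial axes are then at Hausdorff distance $O(\epsilon^{1/2})$ and at intrinsic Gromov-Hausdorff distance $O(\epsilon^{1/4})$. The second constant involves their geodesic diameters, for which [11] gives a bound exponential in $1/\alpha$.

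### 3 Overview of results

Throughout, $n\ge2$, and the unit of length is chosen so that all distance functions are at most $1$.

**Assumption 3.1.** We fix $\lambda,\alpha>0$ with $r:=\lambda+\alpha<1$, as well as $\mu\in(0,1]$ and $\zeta\in(0,\lambda/2]$. We denote by $\mathcal K$ the class of closed sets $K\subset\mathbb R^n$ with bounded complement such that
$$r<\max R_K\le1\qquad\text{and}\qquad \chi_K\ge\mu\ \text{ on }[r-\zeta,r+\zeta].$$

The condition on $\chi_K$ is a quantitative way of saying that the single number $\lambda+\alpha$ is not a critical value. It passes from $K$ to all nearby sets, for suitable $\mu$ and $\zeta$ (Lemma 5.1). It cannot be dropped: if a component of $K^c$ is a ball of radius $r$, an arbitrarily small perturbation removes its centre from $\operatorname{ax}_\lambda^\alpha$. We do not assume connectedness.

For a compact set $A$, let $d_A(x,y)\in[0,\infty]$ be the infimum of the lengths of paths in $A$ from $x$ to $y$. A *correspondence* is a subset of $A\times A'$ that projects onto both factors.

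- Its *distortion* is the supremum of $|d_A(x,y)-d_{A'}(x',y')|$ over its pairs $(x,x')$ and $(y,y')$, with the convention $\infty-\infty=0$.
- Its *displacement* is the supremum of $|x-x'|$ over its pairs.

As in [11], $d_{GH}(A,A')$ is the infimum of the distortion. We let $d_\star(A,A')$ be the infimum of the maximum of distortion and displacement. This is the kind of sharpening proposed in [11, Section 7], and $d_\star\ge\max(d_H,d_{GH})$.

In each bound on $d_\star$ below, $D$ is the largest geodesic diameter of a connected component of the two sets compared.

#### 3.1 The optimal exponent for the $(\lambda,\alpha)$-medial axis

**Theorem A.** *There are $C,\epsilon_0>0$, depending only on $\lambda,\alpha,\mu,\zeta$, such that for $K,K'\in\mathcal K$ with $d_H(K,K')\le\epsilon\le\epsilon_0$, the two $(\lambda,\alpha)$-medial axes are homotopy equivalent and*
$$d_\star\big(\operatorname{ax}_\lambda^\alpha(K),\operatorname{ax}_\lambda^\alpha(K')\big)\le C(1+D)\,\epsilon^{1/2}.$$
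*In every dimension $n\geq2$, the exponent $\frac12$ is optimal both for $d_H$ and for $d_{GH}$.*

#### 3.2 Prunings with better stability

Fix $\lambda'\in(0,\lambda)$, as close to $\lambda$ as desired. A *pruning* assigns to each $K\in\mathcal K$ a compact set $A(K)$ such that
$$\operatorname{ax}_\lambda^\alpha(K)\subset A(K)\subset\operatorname{ax}_{\lambda'}^\alpha(K)$$
and the first inclusion is a homotopy equivalence.

**Theorem B.** *Let $\beta>0$. There is an explicit pruning $A$, and there are $C,\epsilon_0>0$ depending only on $\lambda,\lambda',\alpha,\mu,\zeta,\beta$, such that for $K,K'\in\mathcal K$ with $d_H(K,K')\le\epsilon\le\epsilon_0$,*
$$d_\star\big(A(K),A(K')\big)\le C(1+D)\,\epsilon\log^{1+\beta}(1/\epsilon).$$

**Theorem C.** *There is a pruning $A$, and there are $C,\epsilon_0>0$ depending only on $n,\lambda,\lambda',\alpha,\mu,\zeta$, such that for $K,K'\in\mathcal K$ with $d_H(K,K')\le\epsilon\le\epsilon_0$,*
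$$d_H\big(A(K),A(K')\big)\le C\epsilon,$$
*and, if $n\le4$,*
$$d_\star\big(A(K),A(K')\big)\le C(1+D)\,\epsilon .$$

In all three bounds on $d_\star$ we have $D\le3N$, where $N$ is the number of closed balls of diameter $\epsilon_0$ needed to cover $K^c\cup K'^c$. For the $(\lambda,\alpha)$-medial axis in fixed dimension, this bound is polynomial in $1/\alpha$, $1/\lambda$, $1/\mu$ and $1/\zeta$.

The linear rate is optimal. If $K^c$ is the open unit neighbourhood of a segment, every pruning returns that segment. Lengthening the segment by $\epsilon$ changes it by $\epsilon$ in both distances. The dependence on $n$ in Theorem C is also necessary: in general the Lipschitz constant is at least $\frac12\sqrt{n-1}$ (Proposition 9.2).

#### 3.3 Method

Two ideas come from [11]. Paths are pushed from one axis into the other, and the offset $\alpha$ makes the pruning condition easier to meet as $R_K$ grows. The exponent $\frac14$ arises there because a square-root estimate is applied twice.

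We replace the gradient flow by proximal steps for $R_K^2$. Such steps were used to propagate singularities and to prove homotopy equivalences by Cannarsa, Cheng and Fathi [3, 4]. We follow a family of functions $W_s$ that interpolates between $\mathcal F_K^2$ and $R_K^2$ and, for $s>0$, is Lipschitz in $K$. A related stable function is the multiscale medial axis map of Zhang, Crooks and Orlando [13].

The family $W_s$ satisfies an exact monotonicity inequality under steps. A step taken for $K'$ therefore costs only $O(\epsilon/s)$ from the point of view of $K$, however far it moves the point. This gives Theorems A and B.

For Theorem C we add to the axis all points reached by alternating perturbations with steps of proportional size. Lipschitz stability then holds by construction. The difficulty is to show that these points remain in $\operatorname{ax}^\alpha_{\lambda'}$, and we reduce this to a Sard-type statement.

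### 4 Future work

For $n\ge5$ we do not know whether the logarithm can be removed from the Gromov-Hausdorff bound. Our argument stops there because Lemma 8.1 is false in $\mathbb R^3$, by Whitney's example [12]. The constants in Theorem C come from a compactness argument. Effective constants, and an algorithm for that pruning, would be of interest.

## Part II: The technical statements and proofs

### 5 Definitions and previous work

Write $Q_K=R_K^2$ and $X(K)=\{R_K\ge r-\zeta\}$. We omit $K$ from the notation when it is clear. For $K,K'\in\mathcal K$, the function $Q_K$ is $2$-Lipschitz, and
$$|R_K-R_{K'}|\le d_H(K,K'),\qquad |Q_K-Q_{K'}|\le2d_H(K,K').$$

The function $Q(x)-|x|^2=\min_{z\in K}(|z|^2-2z\cdot x)$ is concave, with superdifferential $-2\operatorname{conv}\Theta(x)$. Hence the set $P_K(x)=x-\operatorname{conv}\Theta_K(x)$ consists exactly of the vectors $p$ such that
$$Q(y)\le Q(x)+2p\cdot(y-x)+|y-x|^2\qquad\text{for all }y. \tag{1}$$
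All these vectors satisfy $|p|\le R(x)$. We recall from [10] and [11, Section 8.2] that $\mathcal F$ is upper semicontinuous and that
$$\min_{p\in P(x)}|p|^2=Q(x)-\mathcal F(x)^2. \tag{2}$$

**Lemma 5.1.** *Let $K^c$ be bounded, and suppose that $\chi_K$ does not vanish on a compact interval $I\subset(0,\infty)$, possibly a single point. Then there is $c>0$ such that $\chi_{K'}\ge c$ on the $c$-neighbourhood of $I$ whenever $d_H(K,K')\le c$.*

*Proof.* Otherwise, by (2), there are $K_j\to K$, points $x_j$ with $R_{K_j}(x_j)$ converging to a point of $I$, and $p_j\in P_{K_j}(x_j)$ with $p_j\to0$. The $x_j$ eventually lie in $K^c$, so a subsequence converges to some $x$ with $R_K(x)\in I$. Passing to the limit in (1) gives $0\in P_K(x)$, a contradiction. ∎

Put $\psi(q)=\lambda^2q/(\sqrt q-\alpha)^2$. Then $\psi'(q)=-\alpha\lambda^2/(\sqrt q-\alpha)^3$, so
$$\alpha\lambda^2\le-\psi'\le8\alpha/\lambda\qquad\text{on }[(r-\zeta)^2,1]. \tag{3}$$
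On $X(K)$, the inequality $Q\ge\psi(Q)$ is equivalent to $R\ge r$, and the inequality $\mathcal F^2\ge\psi(Q)$ defines $\operatorname{ax}_\lambda^\alpha(K)$. Since $R/(R-\alpha)\ge1$, we also have
$$\big\{x\in X(K):\ \mathcal F(x)^2\ge\psi(Q(x))-(\lambda^2-\lambda'^2)\big\}\subset\operatorname{ax}_{\lambda'}^\alpha(K). \tag{4}$$

**Lemma 5.2.** *Let $\sigma^2=\min(\mu^2\lambda^2/4,\,2\lambda\zeta)$. If $K\in\mathcal K$ and $x\in X(K)\setminus\operatorname{ax}_\lambda^\alpha(K)$, then $|p|\ge\sigma$ for all $p\in P(x)$.*

*Proof.* We use (2). If $R(x)\le r+\zeta$, then $Q-\mathcal F^2\ge\mu^2Q\ge\mu^2\lambda^2/4$. Otherwise,
$$Q-\mathcal F^2>Q-\psi(Q)=\frac{R^2}{(R-\alpha)^2}\big((R-\alpha)^2-\lambda^2\big)\ge2\lambda\zeta.\qquad∎$$

### 6 Proximal steps

#### 6.1 The functions $W_t$ and their monotonicity

Let $\|\cdot\|\ge|\cdot|$ be a norm on $\mathbb R^n$, with dual norm $\|\cdot\|_*\le|\cdot|$. A non-Euclidean norm is needed only for Theorem C with $n\ge5$. For $K\in\mathcal K$ and $0<t\le1$, define
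$$W^K_t(x)=\frac1t\min_y\Big[Q(x)-(1-t)Q(y)+\frac{1-t}{t}\|y-x\|^2\Big], \tag{5}$$
and set
$$W_0^K(x)=Q(x)-\min_{p\in P(x)}\|p\|_*^2 .$$
Thus $W_1=Q$, and for the Euclidean norm $W_0=\mathcal F^2$.

For $0<t<1$, a minimizer $y$ in (5) is called a *$t$-step from $x$*. Equivalently, $y$ maximizes $Q(y)-\|y-x\|^2/t$. When the step is unique we denote it by $J^K_t(x)$, and we let $J_0^K$ be the identity.

**Lemma 6.1.** *Let $K,K'\in\mathcal K$.*

*(a) For $0<t\le1$ we have $W_t\ge W_0$ and $|W_t^K-W_t^{K'}|\le4d_H(K,K')/t$.*

*(b) If $y$ is a $t$-step from $x$, there is $p\in P(y)$ with*
$$\|y-x\|=t\|p\|_*\le t\qquad\text{and}\qquad Q(y)-Q(x)\ge(2-t)\,t\,\|p\|_*^2 .$$

*(c) If $y$ is a $t$-step from $x$ and $s\in[0,1]$, then $W_s(y)\ge W_u(x)$, where $u=s+t-st\ge\max(s,t)$.*

*Proof.* (a) Let $p\in P(x)$ and $d=\|y-x\|$. By (1), the bracket in (5) is at least
$$tQ(x)-2(1-t)\|p\|_*d+\frac{(1-t)^2}{t}d^2\ \ge\ t\big(Q(x)-\|p\|_*^2\big).$$
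This gives the first claim. The second follows from $|Q_K-Q_{K'}|\le2d_H(K,K')$.

(b) By first-order optimality and the sum rule for concave functions, there is $p\in P(y)$ such that $2tp$ is a subgradient of $\|\cdot\|^2$ at $y-x$. This means that $\|y-x\|=t\|p\|_*$ and $p\cdot(y-x)=t\|p\|_*^2$. Now apply (1) with $x$ and $y$ exchanged.

(c) By (b),
$$tW_t(x)=Q(x)-(1-t)Q(y)+(1-t)t\|p\|_*^2\le t\big(Q(y)-\|p\|_*^2\big)\le tW_0(y).$$
This is the case $s=0$. The case $s=1$ says that $Q(y)\ge Q(x)$, which holds by (b).

For $0<s<1$, let $z$ be an $s$-step from $y$. Since $1-u=(1-s)(1-t)$,
$$tW_t(x)+(1-t)sW_s(y)=Q(x)-(1-u)Q(z)+\frac{1-t}{t}\|y-x\|^2+\frac{1-u}{s}\|z-y\|^2 .$$
We have $\frac t{1-t}+\frac s{1-u}=\frac u{1-u}$. By the Cauchy-Schwarz and triangle inequalities, the last two terms therefore sum to at least $\frac{1-u}{u}\|z-x\|^2$. So the right side is at least $uW_u(x)$. The left side is at most $uW_s(y)$, because $W_t(x)\le W_0(y)\le W_s(y)$. ∎

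We also need the standard Lipschitz estimates for Euclidean proximal maps.

**Lemma 6.2.** *For the Euclidean norm, steps are unique. For $0\le s\le t\le\frac12$, the map $J_t$ is $(1+2t)$-Lipschitz and $|J_t(x)-J_s(x)|\le2(t-s)$.*

*Proof.* The function $y\mapsto Q(y)-|y-x|^2/t$ is strictly concave. So the step is unique, and it is characterized by $y-x\in tP(y)$.

Adding two instances of (1) gives $(p-p')\cdot(y-y')\le|y-y'|^2$ for $p\in P(y)$ and $p'\in P(y')$. For $y=J_t(x)$ and $y'=J_t(x')$ this yields $(1-t)|y-y'|\le|x-x'|$, and $1/(1-t)\le1+2t$.

Finally, if $J_t(x)=x+tp$, then the characterization shows that $J_t(x)=J_s(x+(t-s)p)$. Since $J_s$ is $2$-Lipschitz and $|p|\le1$, the last claim follows. ∎

#### 6.2 Invariant sets have the right homotopy type

**Lemma 6.3.** *Let $K\in\mathcal K$ and $0<t<1$. Assume that $\|\cdot\|^2\le2|\cdot|^2$, and that $J_s(x)$ is well defined and jointly continuous for $s\in[0,t]$. If $\operatorname{ax}_\lambda^\alpha(K)\subset A\subset X(K)$ and $J_s(A)\subset A$ for all $s\le t$, then the inclusion $\operatorname{ax}_\lambda^\alpha(K)\subset A$ is a homotopy equivalence.*

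*Proof.* Steps preserve $X(K)$. By Lemmas 5.2 and 6.1(b), a $t$-step in $X(K)$ that ends outside $\operatorname{ax}_\lambda^\alpha(K)$ increases $Q$ by at least $t\sigma^2/2$. Among $N>2/(t\sigma^2)$ consecutive steps, one therefore ends in $A$, and the later ones stay in $A$.

So $(s,x)\mapsto(J_s)^N(x)$ is a homotopy that preserves $A$ and joins the identity of $X(K)$ to a map into $A$. Hence $A\subset X(K)$ is a homotopy equivalence.

Euclidean steps decrease neither $Q$ nor $\mathcal F$, by Lemma 6.1, so they preserve $\operatorname{ax}_\lambda^\alpha(K)$. The same argument then shows that $\operatorname{ax}_\lambda^\alpha(K)\subset X(K)$ is a homotopy equivalence, and the lemma follows. ∎

#### 6.3 Interleaved sets are Gromov-Hausdorff stable

Let $K\mapsto A(K)\subset K^c$ assign a nonempty compact set to each $K\in\mathcal K$, and commute with translations. We call $A$ *$(\epsilon,t)$-interleaved* if, for all $K,K'\in\mathcal K$ with $d_H(K,K')\le\epsilon$ and all $s\in[0,t]$, the three sets
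$$J_s^K\big(A(K)\big),\qquad J_t^K\big(A(K')\big),\qquad J_t^KJ_s^{K'}\big(A(K)\big) \tag{6}$$
are contained in $A(K)$.

**Proposition 6.4.** *Let $A$ be $(\epsilon,t)$-interleaved, and let $K,K'\in\mathcal K$ satisfy $d_H(K,K')\le\epsilon$. Then $d_H(A(K),A(K'))\le t$. If the norm is Euclidean and $\epsilon,t\le\frac12$, then moreover:*

*(a) each component of $A(K)$ has geodesic diameter at most $3N$, where $N$ is the number of closed balls of diameter $\epsilon$ needed to cover $K^c$;*

*(b) $A(K)$ and $A(K')$ are homotopy equivalent, and $d_\star(A(K),A(K'))\le(12+2D)\,t$.*

*Proof.* Write $A,A',J,J'$ for the objects attached to $K$ and $K'$. A $t$-step moves a point by at most $t$, which gives the Hausdorff bound.

(a) Let $x,y\in A$ with $|x-y|\le\epsilon$. Each $z\in[x,y]$ belongs to $A(K+z-x)$, so $J_t([x,y])\subset A$. We add to this path the paths $s\mapsto J_s(x)$ and $s\mapsto J_s(y)$. Lemma 6.2 then gives $d_A(x,y)\le2\epsilon+4t\le3$.

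The covering balls thus cut $A$ into at most $N$ closed pieces of $d_A$-diameter at most $3$. Each component is a union of pieces whose intersection graph is connected, which gives the bound.

(b) For $x\in A$, follow $s\mapsto J_s(x)$ and then $s\mapsto J_tJ'_s(x)$, for $s\in[0,t]$. This is a path in $A$ from $x$ to $J_tJ_t'(x)$. It has length at most $2t+4t$ and depends continuously on $x$. The same holds with $K$ and $K'$ exchanged, so $J_t:A'\to A$ and $J'_t:A\to A'$ are homotopy inverses.

Consider the correspondence
$$\{(x,J_t'(x)):x\in A\}\ \cup\ \{(J_t(x'),x'):x'\in A'\}.$$
Its displacement is at most $t$, and each of its pairs $(x,x')$ satisfies $d_A(x,J_t(x'))\le6t$. For two pairs $(x,x')$ and $(y,y')$, applying $J_t$ to paths in $A'$ gives
$$d_A(x,y)\le12t+(1+2t)\,d_{A'}(x',y').$$
Together with the symmetric inequality, this bounds the distortion by $12t+2tD$. ∎

### 7 Stability of the $(\lambda,\alpha)$-medial axis and of an explicit enlargement

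In this section the norm is Euclidean. Let $m:[0,1]\to[0,\lambda^2-\lambda'^2]$ be nonincreasing with $m(1)=0$, and set
$$A_m(K)=\big\{x\in X(K):\ W_s(x)\ge\psi(Q(x))-m(s)\ \text{ for all }s\in[0,1]\big\}.$$
This set is compact, because each $W_s$ is upper semicontinuous. The condition at $s=1$ says that $R\ge r$.

By Lemma 6.1(a), $A_m(K)$ contains $\operatorname{ax}_\lambda^\alpha(K)$, with equality when $m=0$. By (4) it lies in $\operatorname{ax}_{\lambda'}^\alpha(K)$. By Lemma 6.1(b),(c) it is invariant under steps. So $A_m$ is a pruning, by Lemma 6.3.

**Lemma 7.1.** *Let $\kappa=\alpha\lambda^2\sigma^2$ and $C_0=4+16\alpha/\lambda$. Suppose that $\epsilon\le\zeta/2$, that $0<t\le\frac12$, and that*
$$u\,\big(\kappa t+m(s)-m(u)\big)\ge2C_0\epsilon\qquad\text{for all }s\in[0,1],\text{ where }u=s+t-st. \tag{7}$$
*Then $A_m$ is $(\epsilon,t)$-interleaved.*

*Proof.* For $0\le\gamma\le\zeta$, let $B_\gamma(K)$ be the set of points $x$ with $R(x)\ge r-\gamma$ and
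$$W_s(x)\ge\psi(Q(x))-m(s)-C_0\gamma/s\qquad\text{for all }s\in(0,1].$$
Then $A_m(K)\subset B_0(K)$. By Lemma 6.1(b),(c), $B_\gamma(K)$ is invariant under steps for $K$. By Lemma 6.1(a) and (3), $B_\gamma(K')\subset B_{\gamma+\epsilon}(K)$ whenever $d_H(K,K')\le\epsilon$ and $\gamma+\epsilon\le\zeta$.

Consequently $A_m(K')\subset B_{2\epsilon}(K)$, and
$$J_s^{K'}\big(A_m(K)\big)\subset B_\epsilon(K')\subset B_{2\epsilon}(K).$$
It remains to show that $y=J^K_t(x)$ lies in $A_m(K)$ for every $x\in B_{2\epsilon}(K)$.

This is clear if $y\in\operatorname{ax}_\lambda^\alpha(K)$. Otherwise Lemmas 5.2 and 6.1(b) give $Q(y)-Q(x)\ge t\sigma^2$, so $\psi(Q(x))\ge\psi(Q(y))+\kappa t$ by (3). For every $s\in[0,1]$, Lemma 6.1(c) and (7) now give
$$W_s(y)\ge W_u(x)\ge\psi(Q(y))+\kappa t-m(u)-\frac{2C_0\epsilon}{u}\ge\psi(Q(y))-m(s).\qquad∎$$

*Proof of the upper bound in Theorem A.* Take $m=0$. Since $u\ge t$, condition (7) holds for $t=\sqrt{2C_0\epsilon/\kappa}$. With $\epsilon_0=\min(\zeta/2,\ \kappa/(8C_0))$, Proposition 6.4 gives the homotopy equivalence and
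$$d_\star\big(\operatorname{ax}_\lambda^\alpha(K),\operatorname{ax}_\lambda^\alpha(K')\big)\le(12+2D)\sqrt{2C_0\epsilon/\kappa}.\qquad∎$$

*Proof of Theorem B.* Let $\Delta=\lambda^2-\lambda'^2$, and take
$$m(s)=\Delta\big(1-\log^{-\beta}(e/s)\big),\qquad m(0)=\Delta .$$
Then $-m'(s)=\beta\Delta/\big(s\log^{1+\beta}(e/s)\big)$.

If $s\ge\frac12$, the left side of (7) is at least $\kappa t/2$. If $s\le\frac12$, then $u-t/2\ge\max(s,t/2)$, and so
$$u\big(m(s)-m(u)\big)\ge u\int_{u-t/2}^u(-m')\ \ge\ \frac{\beta\Delta\,t}{2\log^{1+\beta}(2e/t)} .$$
Hence (7) holds for
$$t=\frac{4C_0}{\min(\kappa,\beta\Delta)}\,\epsilon\log^{1+\beta}(2e/\epsilon),$$
which lies in $[\epsilon,\frac12]$ for small $\epsilon$. Proposition 6.4 concludes the proof. ∎

Here and in the next section, the bound $D\le3N$ stated in Section 3 is Proposition 6.4(a) with $\epsilon=\epsilon_0$.

### 8 A Lipschitz stable pruning

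#### 8.1 The definition

Put $\delta=(\lambda^2-\lambda'^2)/3$ and $T=4/\sigma^2$. Let $\eta\in(0,\delta/4]$ be a small number, to be fixed later. We choose the norm as follows.

- If $n\le4$, we take $\|\cdot\|=\|\cdot\|_\circ=|\cdot|$.
- If $n\ge5$, we fix a norm $\|\cdot\|_\circ$ whose unit ball is a polytope and which satisfies $|\xi|^2\le\|\xi\|_\circ^2\le(1+\delta/2)|\xi|^2$. We then take $\|\xi\|^2=\|\xi\|_\circ^2+2\eta|\xi|^2$.

In both cases $|\xi|^2\le\|\xi\|^2\le(1+\delta)|\xi|^2$, so (2) gives
$$\mathcal F^2\le W_0\le\mathcal F^2+\delta. \tag{8}$$
For $0<s\le\eta$ the function $y\mapsto Q(y)-\|y-x\|^2/s$ is strictly concave, so $J_s(x)$ is well defined. Uniqueness and the bound $|J_s(x)-x|\le s$ show that it is jointly continuous for $s\in[0,\eta]$.

A *chain ending at $(K_0,x_0)$* consists of sets $K_0,\dots,K_M\in\mathcal K$, points $x_0,\dots,x_M$ and step sizes $\tau_0,\dots,\tau_{M-1}\in(0,\eta]$, where $M\ge0$. Writing $t_k=\sum_{i<k}\tau_i$, we require:

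- (C1) $x_M\in\operatorname{ax}_\lambda^\alpha(K_M)$, and $x_k\in X(K_k)$ for all $k$;
- (C2) $x_k=J^{K_k}_{\tau_k}(x_{k+1})$ for $k<M$;
- (C3) $\sum_{i<k}d_H(K_i,K_{i+1})\le\eta\,t_k$ for $k\le M$.

The indices run backwards in time: the chain starts at $x_M$, and $t_k$ is the time that remains at $x_k$.

We define $A(K)$ as the closure of the set of points $x$ such that some chain ends at $(K,x)$. This set contains $\operatorname{ax}_\lambda^\alpha(K)$, and $A$ commutes with translations.

#### 8.2 A Sard-type lemma

The next lemma is known. It is a form of Sard's theorem for $C^{1,1}$ functions [2], and arguments of this kind were used by Ferry [8] for critical values of distance functions. We include a proof.

**Lemma 8.1.** *If $S\subset\mathbb R^2$ and $g:S\to\mathbb R$ satisfies $|g(x)-g(y)|\le C|x-y|^2$, then $g(S)$ has measure zero.*

*Proof.* We may assume that $C=1$ and $S\subset[0,1)^2$. Fix $N\ge2$, and subdivide the unit square recursively into $N^2$ half-open squares. Call a square *full* if all its children meet $S$.

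In a full square of side $s$, any two points of $S$ are joined by at most $2N$ jumps within $S$, each of squared length at most $5s^2/N^2$. So $g$ varies by at most $10s^2/N$ on that square. The maximal full squares are disjoint, so together they contribute outer measure at most $10/N$ to $g(S)$.

For each $k$, the remaining points of $S$ lie in at most $(N^2-1)^k$ squares of side $N^{-k}$. They contribute at most $2(1-N^{-2})^k$. Let $k\to\infty$, and then $N\to\infty$. ∎

#### 8.3 The function $W_0$ hardly decreases along a chain

**Lemma 8.2.** *If $\eta$ is small enough, every chain with $t_M\le T$ satisfies*
$$W_0^{K_0}(x_0)\ge W_0^{K_M}(x_M)-\delta .$$

*Proof.* Suppose that there is a sequence of counterexamples with $\eta\to0$. Put $\nu=\sqrt\eta$ and $Q=Q_{K_0}$. The constants in $O(\cdot)$ depend only on $T$. Let $k_*$ be the first index with $t_{k_*}\ge\nu$, or $k_*=M$ if there is none. Then $k_*\ge1$ and $t_{k_*}\le2\nu$.

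*Step 1: averages along the chain.* Let $p_k\in P_{K_k}(x_k)$ be the vector that Lemma 6.1(b) attaches to the step in (C2). Set
$$h_k=\frac{Q_{K_k}(x_k)-Q_{K_k}(x_{k+1})}{2\tau_k}+\eta,$$
and, for $k\ge1$,
$$E_k=\frac1{t_k}\sum_{i<k}\tau_ih_i,\qquad a_k=\frac{x_0-x_k}{t_k}.$$
Lemma 6.1(b) and Jensen's inequality give
$$\|p_k\|_*^2\le h_k\le1+\eta,\qquad\|a_k\|^2\le\min(1,E_k). \tag{9}$$
By (C3) we have $|Q_{K_k}-Q|\le2\eta t_k$. Summing over the steps, and using (C3) again, gives
$$Q(x_0)-Q(x_k)=2t_k\big(E_k+O(\eta)\big). \tag{10}$$

Let $1\le j\le k\le k_*$. We apply (1) for $K_k$ at $x_k$ with $y=x_0$. We also apply it for $K_j$ at $x_j$ with $y=x_k$, noting that $|x_j-x_0|\le t_j$. In view of (10), we obtain respectively
$$q\cdot a_k\ge E_k-O(\nu)\qquad\text{for all }q\in P_{K_k}(x_k), \tag{11}$$
$$q\cdot a_k\le E_k+O(\nu+t_j/t_k)\qquad\text{for all }q\in P_{K_j}(x_j). \tag{12}$$

For $1\le k<k_*$, (9) gives $p_k\cdot a_k\le(h_k+E_k)/2$. So (11) yields $E_k-h_k\le O(\nu)$, and therefore
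$$E_k-E_{k+1}=\frac{\tau_k}{t_{k+1}}(E_k-h_k)\le O(\nu)\,\min\Big(1,\ \log\frac{t_{k+1}}{t_k}\Big). \tag{13}$$

*Step 2: the averages sweep an interval.* Let $s=t_{k_*}$. We apply Lemma 6.1(c) and (a) repeatedly from index $k_*$ to index $M$, and then (a) to the pair $K_0,K_{k_*}$. The parameter of $W$ stays at least $s$ whenever the set is changed, so
$$W_s^{K_0}(x_{k_*})\ge W_0^{K_M}(x_M)-4\eta\,t_M/s .$$
The last term is $O(\nu)$, because $s\ge\nu$ or $s=t_M$. On the other hand, we may take $y=x_0$ in (5). By (9) and (10),
$$W_s^{K_0}(x_{k_*})\le Q(x_0)-\frac{Q(x_0)-Q(x_{k_*})}{s}+\|a_{k_*}\|^2\le Q(x_0)-E_{k_*}+O(\eta).$$
Finally, $W_0^{K_0}(x_0)\ge Q(x_0)-\|p_0\|_*^2\ge Q(x_0)-E_1$. As the chain is a counterexample, these three inequalities give
$$E_1\ge E_{k_*}+\delta-O(\nu).$$

*Step 3: passing to the limit.* We take all limits along a fixed nonprincipal ultrafilter, so that every bounded sequence converges. Let $b=\lim E_{k_*}$, and consider the open interval $I=\{\ell>0: b<\ell^2<b+\delta\}$.

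For $\ell\in I$, let $k=k(\ell)$ be the largest index $k\le k_*$ with $E_k\ge\ell^2$. By Step 2, for almost all chains in the sense of the ultrafilter, this index exists and is smaller than $k_*$. Since $E_{k+1}<\ell^2\le E_k$, (13) shows that $E_k\to\ell^2$ and that $h_k<E_k$.

Let $p(\ell)$ and $a(\ell)$ be the limits of $p_{k(\ell)}$ and $a_{k(\ell)}$. By (9), $a(\ell)$ has norm at most $\ell$ for $\|\cdot\|_\circ$, and $p(\ell)$ has norm at most $\ell$ for the dual norm. Then (11) forces
$$p(\ell)\cdot a(\ell)=\ell^2. \tag{14}$$
If $\ell<\ell'$, then $k(\ell')\le k(\ell)$. Summing (13) between these two indices shows that $t_{k(\ell')}/t_{k(\ell)}\to0$. So (12) gives
$$p(\ell')\cdot a(\ell)\le\ell^2\qquad\text{for }\ell<\ell'. \tag{15}$$

*Step 4: the polyhedral case.* For each $\ell\in I$, the set $\{\xi:\|\xi\|_\circ\le1,\ p(\ell)\cdot\xi=\ell\}$ is a face of the unit ball. By (14) it contains $a(\ell)/\ell$. There are finitely many faces, so two values $\ell<\ell'$ give the same one. Then $p(\ell')\cdot a(\ell)=\ell\ell'>\ell^2$, which contradicts (15).

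*Step 5: the Euclidean case, $n\le4$.* Here (14) forces $p(\ell)=a(\ell)=\ell\,v(\ell)$ for a unit vector $v(\ell)$.

By Carathéodory's theorem, $p_k$ is a convex combination of at most $n+1$ vectors of $x_k-\Theta_{K_k}(x_k)$. One of them, $q$, has weight at least $1/(n+1)$. The vector $z_k=(q-p_k)/n$ then satisfies
$$p_k\pm z_k\in P_{K_k}(x_k),\qquad n|z_k|\ge R_{K_k}(x_k)-|p_k| .$$
Let $z(\ell)=\lim z_{k(\ell)}$. The limit $\rho$ of $R_{K_k}(x_k)$, for $k=k(\ell)$, does not depend on $\ell$, because $t_{k_*}\to0$. Every $\ell\in I$ satisfies $\ell=|p(\ell)|\le\rho\le1$. Since $I$ is open, $\ell<\rho$, and hence $z(\ell)\ne0$.

We now use (11) and (12) with the vectors $p_k\pm z_k$. The first gives $z(\ell)\perp v(\ell)$. For $\ell<\ell'$, the second gives
$$\ell'\,v(\ell')\cdot v(\ell)+|z(\ell')\cdot v(\ell)|\le\ell .$$
Put $w=v(\ell)-v(\ell')$. As $v(\ell')\cdot v(\ell)=1-|w|^2/2$, we obtain
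$$(\ell'-\ell)+|z(\ell')\cdot w|\le|w|^2. \tag{16}$$

Split $I$ into countably many sets $I'$, each with the following property. For some $c\in(0,1]$ we have $|z|\ge c$ on $I'$, while $v$ varies by at most $c/10$ and $z/|z|$ varies by at most $1/10$. Fix $\ell_0\in I'$, and let $\pi$ be the orthogonal projection onto $\{v(\ell_0),z(\ell_0)\}^\perp$. This space has dimension $n-2\le2$.

Let $\ell<\ell'$ belong to $I'$. The component of $w$ along $v(\ell')$ has length $|w|^2/2$. By (16), its component along $z(\ell')$ has length at most $|w|^2/c$. Both are at most $|w|/10$. So the components of $w$ along $v(\ell_0)$ and $z(\ell_0)$ have length at most $|w|/5$, and $|w|^2\le2|\pi w|^2$. By (16),
$$\ell'-\ell\le2\,|\pi v(\ell)-\pi v(\ell')|^2 .$$
Thus $\pi v(\ell)\mapsto\ell$ is a well-defined function to which Lemma 8.1 applies, and $I'$ has measure zero. So the interval $I$ has measure zero, a contradiction. ∎

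#### 8.4 Proof of Theorem C

Fix $\eta$ small enough for Lemma 8.2, and such that
$$\eta\le\sigma^2/8,\qquad\eta T\le\zeta/2,\qquad16\alpha\eta T/\lambda\le\delta .$$

*The set $A(K)$ lies in $\operatorname{ax}_{\lambda'}^\alpha(K)$.* Consider a chain. After truncating it, we may assume that $x_k\notin\operatorname{ax}_\lambda^\alpha(K_k)$ for all $k<M$.

By Lemmas 5.2 and 6.1(b), step $k$ increases the squared distance by at least $\tau_k\sigma^2/2$. By (C3), the changes of set decrease it by at most $2\eta t_M$ in total. So $(\sigma^2/2-2\eta)\,t_M\le1$, and hence $t_M\le T$. It follows that
$$R_{K_0}(x_0)\ge r-\zeta/2,\qquad Q_{K_0}(x_0)\ge Q_{K_M}(x_M)-2\eta T. \tag{17}$$
Now (8), Lemma 8.2, (C1) and (3) give
$$\mathcal F_{K_0}(x_0)^2\ge\mathcal F_{K_M}(x_M)^2-2\delta\ge\psi\big(Q_{K_M}(x_M)\big)-2\delta\ge\psi\big(Q_{K_0}(x_0)\big)-3\delta .$$
By (4), $x_0$ lies in the compact set $\operatorname{ax}_{\lambda'}^\alpha(K_0)$.

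*The assignment $A$ is interleaved.* Let $\epsilon\le\epsilon_0:=\min(\zeta/4,\eta^2/2)$ and $t=2\epsilon/\eta\le\eta$. Each of the three operations in (6) extends a chain by at most two steps.

The first operation does not change the set. In the other two, the changes of set add up to at most $2\epsilon=\eta t$, and the final step has size $t$. So (C3) is preserved. By (17), each new point is at distance at least $r-\zeta/2-2\epsilon\ge r-\zeta$ from its set, so (C1) is preserved too.

By continuity of the steps, the inclusions pass to closures. Hence $A$ is $(\epsilon,2\epsilon/\eta)$-interleaved. Lemma 6.3 shows that $A$ is a pruning, and Proposition 6.4 gives both bounds of the theorem. ∎

### 9 Lower bounds

#### 9.1 The exponent $\frac12$ is optimal for the $(\lambda,\alpha)$-medial axis

The following example completes the proof of Theorem A.

**Proposition 9.1.** *Let $n\ge2$ and $\lambda+\alpha<1$. For suitable $\mu$ and $\zeta$, there are sets $K,K_h\in\mathcal K$, defined for all small $h>0$, such that $d_H(K,K_h)\le h^2/2$ while the Hausdorff and Gromov-Hausdorff distances between $\operatorname{ax}_\lambda^\alpha(K)$ and $\operatorname{ax}_\lambda^\alpha(K_h)$ are both at least $\lambda h$.*

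*Proof.* Choose $\theta\in(0,\pi/2)$ with $\alpha+\lambda/\cos\theta<1$. Let $K^c$ be the interior of the convex hull of the origin and the unit ball centred at $c=\mathbf e_1/\sin\theta$.

The medial axis of $K$ is the segment $(0,c]$. On $(0,c)$ we have $R(x)=|x|\sin\theta$ and $\mathcal F=R\cos\theta$, while $\mathcal F(c)=R(c)=1$. In particular $\chi_K=\sin\theta$ on $(0,1)$.

For $0\le h<\theta$, let $x_h$ be the point of the segment with
$$R_K(x_h)=\alpha+\frac{\lambda}{\cos(\theta-h)} .$$
Then $\operatorname{ax}_\lambda^\alpha(K)=[x_0,c]$, and $x_h$ lies between the origin and $x_0$. As $h\to0$ we have $|x_h-x_0|/h\to\lambda/\cos^2\theta>\lambda$.

Let $K_h=K\cup\{q_+,q_-\}$, where
$$q_\pm=x_h+R_K(x_h)\big(-\sin(\theta-h)\,\mathbf e_1\pm\cos(\theta-h)\,\mathbf e_2\big).$$
The point $q_\pm$ is at distance $R_K(x_h)(1-\cos h)$ from the supporting hyperplane of $K^c$ with outer normal $-\sin\theta\,\mathbf e_1\pm\cos\theta\,\mathbf e_2$. So $d_H(K,K_h)\le h^2/2$. By Lemma 5.1, $K$ and $K_h$ lie in a common class $\mathcal K$ for all small $h$.

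Both $q_\pm$ are closest points of $x_h$ in $K_h$. Hence $\mathcal F_{K_h}(x_h)\ge R_K(x_h)\cos(\theta-h)$, and $x_h\in\operatorname{ax}_\lambda^\alpha(K_h)$. For small $h$ we have $|q_\pm-c|>1$, so also $c\in\operatorname{ax}_\lambda^\alpha(K_h)$.

The point $x_h$ is at distance $|x_h-x_0|\ge\lambda h$ from $[x_0,c]$, which gives the Hausdorff bound. The intrinsic distance from $x_h$ to $c$ is at least $|x_h-c|$. This exceeds the diameter of $[x_0,c]$ by at least $\lambda h$, which gives the Gromov-Hausdorff bound. ∎

#### 9.2 The Lipschitz constant must grow with the dimension

The next argument fixes one coordinate of a cube at a time, as in the lower bound of Friedman and Linial [9] for chasing convex bodies.

**Proposition 9.2.** *Assume that $r\le\frac1{10}$, $\zeta\le\alpha/8$ and $\mu^2\le\alpha/(4r)$. Let $A(K)$, for $K\in\mathcal K$, be compact sets with $\operatorname{ax}_\lambda^\alpha(K)\subset A(K)\subset\operatorname{ax}(K)$. If $d_H(A(K),A(K'))\le L\,d_H(K,K')$ whenever $d_H(K,K')$ is small enough, then $L\ge\frac12\sqrt{n-1}$.*

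*Proof.* Put $d=n-1$ and $b=\lambda+\alpha/2$. For $h\in\mathbb R^d$ with $\sum|h_i|\le\alpha/8$, let
$$K(h)=\{|x|\ge1\}\ \cup\ \big\{(bv/\sqrt d,\ h\cdot v):v\in\{\pm1\}^d\big\}.$$
We call the points of the finite part *sites*.

A point with $|R-r|\le\zeta$ either has a unique closest point, or has only sites as closest points. In both cases $\mathcal F\le r-3\alpha/8$, so $\mathcal F/R\le1-\alpha/(4r)$. It follows that $K(h)\in\mathcal K$. For $K(0)$, the point $x^0=(0,2b)$ has $R=\sqrt5\,b$ and $\mathcal F=b$, so $x^0\in A(K(0))$.

Suppose that $L<\sqrt d/2$, and let $\epsilon$ be small. For $k=1,\dots,d$ in turn, we change $h_k$ from $0$ to $\pm2^{-k}\epsilon$, using the sign of the $k$-th coordinate of $x^{k-1}$ (either sign if it is zero). We then pick $x^k$ in the new set $A(K(h))$ with $|x^k-x^{k-1}|\le L|h_k|$.

The final point $x^d=(\xi,z)$ lies within $2L|h_k|$ of $x^{k-1}$. So $\xi_k\operatorname{sgn}h_k\ge-2L|h_k|$ for every $k$. For small $\epsilon$ we also have $z-\epsilon\ge b$, and all closest points of $x^d$ are sites.

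Take a site with $v_k=\operatorname{sgn}h_k$, and flip the sign of $v_k$. Its squared distance to $x^d$ increases by
$$4\Big(\frac{b}{\sqrt d}\,\xi_k\operatorname{sgn}h_k+|h_k|\Big(z-\sum_{i\ne k}h_iv_i\Big)\Big)\ \ge\ 4b|h_k|\Big(1-\frac{2L}{\sqrt d}\Big)>0 .$$
So $x^d$ has a unique closest point in $K(h)$. This contradicts $A(K(h))\subset\operatorname{ax}(K(h))$. ∎
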